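\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Plane Spanning Subdrawings of Prescribed Shape in Convex Drawings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{simple drawing, convexity hierarchy, plane Hamiltonian cycle, degree sequence, outerplanar graph}

\newcommand{\calD}{\mathcal{D}}

\begin{document}
\maketitle

\begin{abstract}
Bergold, Felsner, Reddy, Orthaber, and Scheucher proved that convex drawings of $K_n$ have plane Hamiltonian cycles, and plane Hamiltonian paths with any two given ends.
We strengthen this in two ways, both best possible.
Every convex drawing has a plane spanning tree with arbitrarily prescribed positive degrees of sum $2n-2$.
It also has a plane Hamiltonian cycle that no edge of the drawing crosses more than $O(\sqrt n)$ times.
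Both results hold for all separable drawings.

For h-convex drawings, which include all spherical drawings, we determine the unavoidable plane subdrawings completely: a graph on $n$ vertices has a plane copy in every h-convex drawing of $K_n$ if and only if it is outerplanar.
\end{abstract}

\section{Introduction}

A drawing of a graph on the sphere is \emph{simple} if its edges are simple arcs that pass through no vertex, and any two edges have at most one point in common, namely an end-vertex or a proper crossing.
A subdrawing without crossings is \emph{plane}.
Much of the work on plane subdrawings goes back to the following conjecture.

\begin{conjecture}[Rafla~\cite{Rafla}]\label{conj:rafla}
For $n\ge3$, there is a plane Hamiltonian cycle in each simple drawing of $K_n$.
\end{conjecture}

We ask how much more than a Hamiltonian cycle is guaranteed when the drawing is convex.

\subparagraph*{Convex drawings.}
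Three vertices of a simple drawing of $K_n$ span a \emph{triangle}, which bounds two closed discs, its \emph{sides}.
A side is \emph{convex} if it contains every edge whose two ends it contains.
Following Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS}, and in the formulation of~\cite{BFROS}, the drawing is
\begin{itemize}
\item \emph{convex} if a convex side $S_T$ can be chosen for each triangle $T$, and
\item \emph{h-convex} if the choice can be made so that $T'\subseteq S_T$ implies $S_{T'}\subseteq S_T$.
\end{itemize}
Straight-line drawings, pseudolinear drawings, and \emph{spherical} drawings (whose edges are shortest great-circle arcs) are all h-convex.

Arroyo, Richter, and Sunohara~\cite{ARS} proved \Cref{conj:rafla} for h-convex drawings.
Bergold, Felsner, Reddy, Orthaber, and Scheucher~\cite{BFROS} proved it for convex drawings.
They also found plane Hamiltonian paths with given ends, as conjectured in~\cite{AOV1}, and a plane Hamiltonian cycle avoiding any given spanning star.
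Aichholzer, Orthaber, and Vogtenhuber~\cite{AOV2} extended the existence of cycles and of paths with given ends to the larger class of \emph{separable} drawings, defined in \Cref{sec:degrees}.

\subparagraph*{Straight-line drawings.}
For $n$ points in general position in the plane, much more is known.
Tamura and Tamura~\cite{TT} showed that all degrees of a plane spanning tree can be prescribed; see also~\cite{BMS}.
There is a plane spanning path that each line crosses $O(\sqrt n)$ times~\cite{CW,Welzl}.
Gritzmann, Mohar, Pach, and Pollack~\cite{GMPP} showed that every outerplanar graph on $n$ vertices has a plane copy on the points; see also~\cite{Bose}.
The proofs use lines, Euclidean lengths, or the convex hull.
A spherical drawing need not have anything like a hull: if its vertices are spread evenly, every edge has about half of them on either side.

\subsection*{Our contribution}

In \Cref{sec:degrees} we show that, in a separable drawing, the edges can be given lengths such that resolving a crossing always shortens a subdrawing.
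It follows that every degree sequence of a tree, assigned to the vertices in any way, is realized by a plane spanning tree (\Cref{thm:degrees}).
Hamiltonian paths with given ends are the special case $1,1,2,\dots,2$.

In \Cref{sec:few} we find plane Hamiltonian cycles and paths that every edge of a separable drawing crosses $O(\sqrt n)$ times (\Cref{thm:few}).
This order of magnitude is optimal.

In \Cref{sec:outer,sec:proof} we prove that every h-convex drawing of $K_n$ contains every outerplanar graph on $n$ vertices as a plane subdrawing (\Cref{thm:outer}).
To our knowledge this is new even for spherical drawings.
We were not able to extend this last theorem to all convex drawings; see \Cref{sec:conclusion}.

Throughout, $V$ is the vertex set of the drawing.
As usual, all curves may be taken piecewise linear.

\section{Uncrossing and prescribed degrees}\label{sec:degrees}

A simple drawing is \emph{separable} if each edge $e$ is part of a simple closed curve $\gamma_e$ that contains no vertex besides the ends of $e$ and meets every other edge at most once, in a crossing or in an end-vertex.

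\begin{theorem}[Aichholzer, Orthaber, Vogtenhuber~\cite{AOV2}]
Every convex drawing of $K_n$ is separable.
\end{theorem}

Fix a separable drawing of $K_n$.
A \emph{cutting curve} is a simple closed curve that avoids the vertices and meets each edge at most once, in a crossing.
The bipartition of $V$ that it induces is a \emph{cut}.
By parity, an edge with both ends in the same part does not meet the curve.

Let $e=ab$ be an edge, and let $X$ and $Y$ be the sets of the other vertices on the two sides of $\gamma_e$.
Push $\gamma_e$ slightly off $a$ towards $Y$ and off $b$ towards $X$, so that it runs next to $e$ and crosses $e$ once.
The new curve crosses each edge from $a$ to $Y$ and each edge from $b$ to $X$ once.
It misses the other edges adjacent to $e$, and it meets all remaining edges as $\gamma_e$ does.
Together with the symmetric perturbation, this shows that
\[
\{X\cup\{a\},\,Y\cup\{b\}\}\qquad\text{and}\qquad\{X\cup\{b\},\,Y\cup\{a\}\}
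\]
are cuts. We call them the two \emph{cuts of $e$}.

\begin{observation}\label{obs:cross}
An edge that crosses $e$ has one end in $X$ and one in $Y$. In particular, both cuts of $e$ separate its ends.
\end{observation}

Let $\Sigma$ be the list of the $n(n-1)$ cuts of all edges.
For $\sigma\in\Sigma$, put $\sigma(uv)=1$ if $\sigma$ separates $u$ from $v$, and $\sigma(uv)=0$ otherwise.
The \emph{length} of $uv$ is $\ell(uv)=\sum_{\sigma\in\Sigma}\sigma(uv)$.
This adapts an idea of van Leeuwen and Schoone~\cite{vLS}, who count crossings with lines in order to untangle tours in the plane.

\begin{lemma}\label{lem:length}
If $ab$ crosses $cd$, then $\sigma(ac)+\sigma(bd)\le\sigma(ab)+\sigma(cd)$ for every $\sigma\in\Sigma$, and
\[
\ell(ac)+\ell(bd)\le\ell(ab)+\ell(cd)-2 .
\]
\end{lemma}

\begin{proof}
If $\sigma(ab)+\sigma(cd)=0$, then the two edges form a connected set that misses the cutting curve.
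All four vertices then lie in one part, and both sums are $0$.
If $\sigma(ab)+\sigma(cd)=1$, then exactly three of the vertices lie in one part, and both sums are $1$.
If $\sigma(ab)+\sigma(cd)=2$, the first inequality is trivial.
By \Cref{obs:cross}, one of the cuts of $ab$ separates $\{a,c\}$ from $\{b,d\}$.
For this cut the sums are $0$ and $2$, which gives the second inequality.
\end{proof}

We consider loopless multigraphs $H$ on $V$ and call $H$ plane if its underlying subdrawing is plane.
We write $\sigma(H)$ and $\ell(H)$ for the sums over the edges of $H$.

\begin{proposition}\label{prop:uncross}
For every connected multigraph $H$ on $V$ there is a plane connected multigraph $H^*$ on $V$ that has the same degree at each vertex and satisfies $\sigma(H^*)\le\sigma(H)$ for all $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the edges $ab$ and $cd$ of $H$ cross, and let $H'=H-ab-cd$.
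We claim that $H'+ac+bd$ or $H'+ad+bc$ is connected.
Every component of $H'$ contains one of $a,b,c,d$.
If the first graph is disconnected, then $H'$ has no path from $\{a,c\}$ to $\{b,d\}$.
If the second is disconnected, then $H'$ has no path from $\{a,d\}$ to $\{b,c\}$.
If both were disconnected, $H'$ would have no path from $\{a,b\}$ to $\{c,d\}$, and $H$ would be disconnected.

Replace $H$ by a connected one of the two graphs.
This preserves the degrees.
By \Cref{lem:length}, it decreases $\ell(H)$ and increases no $\sigma(H)$.
Repeating the step therefore ends with a plane multigraph.
\end{proof}

If $H$ has $m$ edges, then $\ell(H)\le mn(n-1)$, so the process takes at most $m\binom n2$ steps.

\begin{theorem}\label{thm:degrees}
Let $\calD$ be a convex, or more generally separable, drawing of $K_n$.
Let positive integers $d(v)$, $v\in V$, with sum $2n-2$ be given.
Then $\calD$ contains a plane spanning tree in which every vertex $v$ has degree $d(v)$.
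\end{theorem}

\begin{proof}
Take an abstract tree on $V$ with these degrees, for example from a Pr\"ufer code, and apply \Cref{prop:uncross}.
The result is connected and has $n-1$ edges, so it is a tree.
\end{proof}

\section{Hamiltonian cycles with few crossings}\label{sec:few}

We now look for a plane Hamiltonian cycle that is rarely crossed by each of the remaining edges.

\begin{theorem}\label{thm:few}
There is an absolute constant $C$ such that every convex, or more generally separable, drawing $\calD$ of $K_n$ with $n\ge3$ has a plane Hamiltonian cycle that each edge of $\calD$ crosses at most $C\sqrt n$ times.
The same holds for plane Hamiltonian paths with any two given ends.
\end{theorem}

We use the following result on spanning paths with low crossing number.

\begin{lemma}[{Chazelle, Welzl~\cite{CW}; Haussler~\cite{Haussler}; see~\cite[Section~5.4]{Matousek}}]\label{lem:CW}
Let $\mathcal F$ be a family of bipartitions of an $n$-element set.
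Suppose that, for every $m\ge1$, the common refinement of any $m$ members has at most $2m^2$ classes.
Then the elements can be ordered so that each member of $\mathcal F$ separates $O(\sqrt n)$ consecutive pairs.
\end{lemma}

The curves $\gamma_e$ of a separable drawing may cross each other arbitrarily often.
Nevertheless, $\Sigma$ satisfies the hypothesis.

\begin{lemma}\label{lem:classes}
The common refinement of any $m\ge1$ cuts has at most $m^2-m+2$ classes.
\end{lemma}

\begin{proof}
Represent the cuts by cutting curves in general position, with the smallest possible total number of crossings between the curves.
We show that any two of them cross at most twice.
The curves then divide the sphere into at most $m^2-m+2$ regions, which proves the lemma.

Suppose that $\alpha$ and $\beta$ cross at least four times, and let $\Delta$ be a disc bounded by $\alpha$.
Then $\beta$ meets $\Delta$ in at least two disjoint arcs.
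The regions into which they divide $\Delta$ form a tree with at least three nodes.
Two leaves of this tree are digons, each bounded by one arc of $\alpha$ and one of $\beta$, and at least two arcs of $\beta$ separate them in $\Delta$.
If both digons contained a vertex, the edge between these vertices would stay in $\Delta$ and cross $\beta$ twice.
Hence one digon contains no vertex, and every edge crosses either both of its boundary arcs or neither.

Exchange these two arcs between $\alpha$ and $\beta$, and pull the curves apart at the two corners.
We obtain cutting curves for the same cuts.
The total number of their crossings with the other curves is unchanged, and two of their mutual crossings have disappeared.
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of \Cref{thm:few}]
By \Cref{lem:CW,lem:classes}, there is a Hamiltonian path $P$, not necessarily plane, with $\sigma(P)=O(\sqrt n)$ for all $\sigma\in\Sigma$.
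Closing $P$ to a cycle increases each $\sigma(P)$ by at most $1$.
Moving two given vertices to its ends increases each $\sigma(P)$ by at most $2$.
Now apply \Cref{prop:uncross}.
Since degrees and connectivity are preserved, the result $H^*$ is a plane Hamiltonian cycle, or a plane Hamiltonian path with the given ends.
By \Cref{obs:cross}, an edge $e$ crosses at most $\sigma(H^*)$ edges of $H^*$, where $\sigma$ is a cut of $e$.
\end{proof}

The bound is tight already for straight-line drawings.
Take a $k\times k$ grid and the ends of $2(k-1)$ segments that separate consecutive rows and consecutive columns, where $k$ is largest with $k^2+4(k-1)\le n$.
Add the remaining $O(\sqrt n)$ points anywhere and perturb to general position.
Every Hamiltonian cycle or path has $n-O(\sqrt n)$ edges between grid points, and each of these crosses one of the segments.
So some segment, which is an edge of the drawing, is crossed $(\frac12-o(1))\sqrt n$ times or more.

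\section{Outerplanar subdrawings}\label{sec:outer}

In h-convex drawings we can prescribe the whole isomorphism type of the subdrawing.
The proof is given in \Cref{sec:proof}.

\begin{theorem}\label{thm:outer}
Every h-convex drawing of $K_n$ contains a plane copy of every outerplanar graph on $n$ vertices.
\end{theorem}

For example, such a drawing contains every tree on $n$ vertices, every $2$-factor with prescribed cycle lengths, and the square of a Hamiltonian path.
Conversely, all plane subdrawings on points in convex position are outerplanar.

\begin{corollary}
A graph on $n$ vertices has a plane copy in every h-convex drawing of $K_n$ if and only if it is outerplanar.
\end{corollary}

\section{Embedding outerplanar graphs in h-convex drawings}\label{sec:proof}

Fix an h-convex drawing of $K_n$ with a hereditary choice of convex sides.
We first adapt the recursion of Gritzmann et al.~\cite{GMPP} to vertex sets that lie on one side of an edge.
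If no edge has the right number of vertices on its sides, we start instead from a suitable triangle and divide the other vertices into three parts.
Finding the triangle and the parts (\Cref{lem:center,lem:three}) is the new ingredient.

A triple $(a,b,c)$ of distinct vertices is \emph{positive} if the chosen side of the triangle lies to the left of the closed walk $a,b,c,a$, and \emph{negative} otherwise.
Cyclic shifts preserve the sign and transpositions change it.
Put
\[
L(a,b)=\{\,x\in V\setminus\{a,b\} : (a,b,x)\text{ is positive}\,\}.
\]
The sets $L(a,b)$ and $L(b,a)$ partition $V\setminus\{a,b\}$.
The \emph{rotation} of $a$ is the counterclockwise cyclic order of the other vertices given by the edges at $a$.
Thus $(a,b,c)$ is positive exactly if the chosen side occupies the counterclockwise angle from $ab$ to $ac$ at $a$.

\begin{lemma}\label{lem:signs}
\begin{enumerate}[(i)]
\item If $ac$ crosses $bd$, then $(a,b,c)$, $(a,b,d)$, $(a,c,d)$, and $(b,c,d)$ have the same sign. In particular, exactly one of $b,d$ lies in $L(a,c)$.
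\item If $(v,u,w)$ is positive and $x$ lies strictly between $u$ and $w$ in the rotation of $v$, then $(v,u,x)$ and $(v,x,w)$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The four vertices induce a drawing homeomorphic to a convex quadrilateral $abcd$ with its diagonals.
In this picture the unbounded side of each triangle is not convex, because it contains the fourth vertex.
So the four bounded sides are chosen.

(ii) Let $S$ be the chosen side of $vuw$.
If $x\in S$, then the triangles $vux$ and $vxw$ lie in $S$.
By heredity so do their chosen sides, which gives the claim.
If $x\notin S$, then the edge $vx$ starts in $S$ and leaves it by crossing $uw$, and the claim follows from~(i).
\end{proof}

Call an interval of the rotation of $v$ \emph{narrow} if it has at most one element, or if its first element $u$ and last element $w$ form a positive triple $(v,u,w)$.
We will use the following consequences of \Cref{lem:signs}(ii) without further reference.

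\begin{observation}
In the rotation of $v$, the set $L(v,u)$ is an interval directly after $u$, and $L(u,v)$ is an interval directly before $u$.
Each of them is narrow, even with $u$ added.
Subintervals of narrow intervals are narrow.
Within a narrow interval, $x$ precedes $y$ if and only if $(v,x,y)$ is positive.
\end{observation}

Let $(a,b,c)$ be positive.
Its \emph{wedge at $a$} is the set of vertices strictly between $b$ and $c$ in the rotation of $a$.
This set equals $L(a,b)\cap L(c,a)$.
The wedges at $b$ and $c$ are defined by cyclic shifts.
The triple is \emph{empty} if $L(a,b)\cap L(b,c)\cap L(c,a)=\emptyset$.
This intersection is also the intersection of any two of the wedges.

\begin{lemma}\label{lem:separate}
Let $I$ and $J$ be disjoint narrow intervals in the rotation of $v$.
Then no edge with both ends in $I\cup\{v\}$ crosses an edge with both ends in $J\cup\{v\}$.
\end{lemma}

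\begin{proof}
Let $r$ precede $s$ in $J$.
If an edge $vq$ crosses $rs$, then $(v,r,q)$ and $(v,q,s)$ are positive by \Cref{lem:signs}(i).
So $q$ lies in the wedge of $(v,r,s)$ at $v$, and hence in $J$.
Thus no edge from $v$ to $I$ crosses an edge within $J$, and the same holds with $I$ and $J$ exchanged.

Now let $p$ precede $q$ in $I$, and let $S$ be the chosen side of $vpq$.
The edges $vr$ and $vs$ start outside $S$ and do not cross the triangle, so $r,s\notin S$.
Therefore $rs$ crosses the triangle an even number of times.
As it crosses neither $vp$ nor $vq$, it does not cross $pq$.
\end{proof}

The next two lemmas follow the planar argument of~\cite{GMPP,Bose}.

\begin{lemma}\label{lem:apex}
Let $\emptyset\ne X\subseteq L(a,b)$, and let $i,j\ge0$ be integers with $i+j\ge|X|-1$.
Then there is $c\in X$ such that the wedge of $(a,b,c)$ at $a$ contains at most $i$ vertices of $X$, the wedge at $b$ contains at most $j$ vertices of $X$, and no vertex of $X$ lies in both.
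\end{lemma}

\begin{proof}
The set $L(a,b)$ is an interval in the rotations of both $a$ and $b$, which gives two linear orders on $X$.
Some vertex is among the first $i+1$ in the order at $a$ and among the last $j+1$ in the order at $b$.
Let $c$ be the first such vertex in the order at $a$.
It satisfies the two bounds.
A vertex of $X$ in both wedges would precede $c$ at $a$ and follow $c$ at $b$, contrary to the choice of $c$.
\end{proof}

A \emph{triangulated polygon} is a maximal outerplanar graph or a single edge.

\begin{lemma}\label{lem:side}
Let $X\subseteq L(a,b)$, and let $G$ be a triangulated polygon with $|X|+2$ vertices and an outer edge $\alpha\beta$.
Then $G$ has a plane copy on $X\cup\{a,b\}$ with $\alpha$ at $a$ and $\beta$ at $b$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial.
Let $\alpha\beta\gamma$ be the triangle of $G$ on $\alpha\beta$.
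Then $G-\alpha\beta$ consists of a triangulated polygon on $\gamma\beta$ with $i$ further vertices and one on $\alpha\gamma$ with $j$ further vertices, where $i+j=|X|-1$.

Choose $c$ by \Cref{lem:apex}.
Every vertex of $X\setminus\{c\}$ lies in $L(c,b)$ or in $L(a,c)$.
At least $i$ of them lie in $L(c,b)$, and at least $j$ lie in $L(a,c)$.
List $X\setminus\{c\}$ along the rotation of $c$ from $b$ to $a$.
The first $i$ vertices form a set $X'\subseteq L(c,b)$, and the last $j$ form a set $X''\subseteq L(a,c)$.
By induction, we embed the two smaller polygons on $X'\cup\{c,b\}$ and $X''\cup\{a,c\}$, with $\gamma$ at $c$.

The sets $X'\cup\{b\}$ and $X''\cup\{a\}$ lie in disjoint narrow intervals of the rotation of $c$.
So the two copies do not cross each other, by \Cref{lem:separate}.
They do not cross $ab$, by \Cref{lem:signs}(i).
\end{proof}

We now turn to drawings in which every edge has many vertices on both sides.

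\begin{lemma}\label{lem:center}
Let $k_1\ge k_2\ge k_3\ge0$ be integers with sum $n-3$, and assume $|L(u,v)|>k_1$ for all $u\ne v$.
Then there is an empty positive triple whose three wedges, in some order, have sizes at most $k_1$, $k_2$, and $k_3$.
\end{lemma}

\begin{proof}
Since $|L(u,v)|+|L(v,u)|=n-2$, the assumption gives
\begin{equation}\label{eq:upper}
|L(u,v)|\le k_2+k_3\le 2k_1\qquad\text{for all }u\ne v.
\end{equation}
Fix a vertex $a$.
For each $b\ne a$, apply \Cref{lem:apex} to $X=L(a,b)$ and to $X=L(b,a)$.
We obtain vertices $f(b)$ and $g(b)$ such that $(a,b,f(b))$ and $(a,g(b),b)$ are positive and empty, and in both triples the wedges at $a$ and $b$ have sizes at most $k_3$ and $k_2$.
Suppose that the lemma fails.
Then in each of these triples the third wedge, at $f(b)$ or $g(b)$, has more than $k_1$ vertices.

Let $c$ be a periodic point of $f$.
There is an infinite sequence $c=c_0,c_1,\dots$ with $f(c_{t+1})=c_t$.
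Put $d=g(c)$, and let $I$ be the interval of the rotation of $a$ from $d$ to $c$, without $d$.
It is narrow, and $(a,c_{t+1},c_t)$ is positive.
So the sequence moves strictly backwards as long as it stays in $I$, and it must leave $I$.
Hence there are vertices $x\notin I$ and $y=f(x)\in I$.
The interval from $x$ to $y$ in the rotation of $a$ contains $d$, and $(a,d,y)$ is positive.

Let $P$ be the wedge of $(a,x,y)$ at $y$, and let $Q$ be the wedge of $(a,d,c)$ at $d$.
Both have more than $k_1$ vertices.
We show that they are disjoint subsets of $L(d,y)$, which contradicts~\eqref{eq:upper}.

\begin{description}
\item[$P\subseteq L(d,y)$.]
If $d\ne x$, then $d$ lies in the wedge at $a$ of the empty triple $(a,x,y)$, so $(y,x,d)$ is positive.
Thus $x$ equals or precedes $d$ in the interval $L(y,a)$ of the rotation of $y$.
Therefore $P$ is contained in the wedge of $(a,d,y)$ at $y$, which is a subset of $L(d,y)$.

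\item[$Q\subseteq L(d,y)$.]
If $y\ne c$, then $y$ lies in the wedge at $a$ of the empty triple $(a,d,c)$, so $(d,y,c)$ is positive.
Thus $y$ equals or precedes $c$ in the interval $L(a,d)$ of the rotation of $d$.
Therefore $Q$ is contained in the wedge of $(a,d,y)$ at $d$, which is a subset of $L(d,y)$.

\item[$P\cap Q=\emptyset$.]
A vertex $z\in P\cap Q$ would lie in $L(y,a)\cap L(a,d)$, that is, between $d$ and $y$ in the rotation of $a$.
Then $z$ would lie in the wedges of $(a,d,c)$ at both $a$ and $d$, although this triple is empty.\qedhere
\end{description}
\end{proof}

Let $(v_1,v_2,v_3)$ be positive and empty, and let $W_i$ be its wedge at $v_i$.
Put $Y=V\setminus\{v_1,v_2,v_3\}$ and $O_i=L(v_{i+2},v_{i+1})$, with indices modulo $3$.
So $O_i$ consists of the vertices beyond the edge opposite to $v_i$.
Emptiness means that $Y=O_1\cup O_2\cup O_3$.

For $\{i,j,h\}=\{1,2,3\}$, the set $O_i\cup O_j=Y\setminus W_h$ is an interval in the rotation of $v_h$, bounded by $v_j$ and $v_i$.
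Let $<_{ij}$ be its linear order in the direction from $v_j$ to $v_i$.
Then $<_{ji}$ is the reverse of $<_{ij}$, the set $O_i$ is an initial segment of $<_{ij}$, and $O_j$ is a final segment.
The orders $<_{12}$, $<_{23}$, and $<_{31}$ are the counterclockwise ones.

A partition $Y=Y_1\cup Y_2\cup Y_3$ is \emph{valid} if, for all $i\ne j$, we have $Y_i\subseteq O_i$ and all of $Y_i$ precedes all of $Y_j$ in $<_{ij}$.

\begin{lemma}\label{lem:three}
Let $m_1,m_2,m_3$ be integers with sum $n-3$ and $|W_i|\le m_i\le|O_i|$ for all $i$.
Then there is a valid partition with $|Y_i|=m_i$ for all $i$.
\end{lemma}

\begin{proof}
We first show the following.
\begin{itemize}
\item[$(*)$] If each $O_i$ contains $y$ or $z$, then $y<_{12}z$, $y<_{23}z$, and $y<_{31}z$ do not all hold.
\end{itemize}
Suppose that they do.
Each $O_i$ is an initial segment of one of these orders and a final segment of another, so it contains both $y$ and $z$.
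As the $O_i$ are narrow, $(v_h,y,z)$ is positive for $h=1,2,3$.
Hence $v_1,v_2,v_3$ lie in the narrow interval $L(y,z)$ of the rotation of $y$.
But $y\in O_i$ says that $v_{i+2}$ precedes $v_{i+1}$ in this interval, which cannot hold for all three $i$.
This proves $(*)$.
Exchanging the indices $2$ and $3$ in $(*)$ only exchanges $y$ and $z$.

There is a valid partition with $|Y_2|\le m_2$ and $|Y_3|\le m_3$.
Indeed, take $Y_1=O_1$ and $R=Y\setminus O_1$, so that $|R|\le m_2+m_3$.
In the order $<_{23}$, the set $R$ starts with $W_2$, continues with vertices of $O_2\cap O_3$, and ends with $W_3$.
Let $Y_2$ consist of the first $\min(m_2,|R|-|W_3|)$ vertices of $R$, and let $Y_3$ consist of the others.

Among all valid partitions with $|Y_2|\le m_2$ and $|Y_3|\le m_3$, choose one with $|Y_1|$ smallest.
Suppose that $|Y_1|>m_1$.
By symmetry we may assume $|Y_2|<m_2$.
Let $p$ be the first vertex of $Y_1$ in $<_{21}$, and let $p'$ be the first in $<_{31}$.
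If $p$ lies in $O_2$ and precedes all of $Y_3$ in $<_{23}$, then moving $p$ to $Y_2$ gives a better valid partition.
So this does not happen.
We claim that $Y_3$ is non-empty and that its first vertex $q$ in $<_{23}$ satisfies
\begin{equation}\label{eq:move}
q\in O_2,\qquad p'\in O_3,\qquad q<_{21}p,\qquad q<_{23}p'.
\end{equation}

\begin{description}
\item[Case 1: $p\notin O_2$.]
Then $Y_1\cap O_2=\emptyset$.
Since $|O_2|\ge m_2>|Y_2|$, the set $Y_3$ meets $O_2$, so $q$ exists and lies in $O_2$.
Since $|Y_1|>|W_1|$, the set $Y_1$ meets $O_3$, so $p'\in O_3$.
The two inequalities hold because $q$ lies in $O_2$, while $p$ and $p'$ do not.

\item[Case 2: $p\in O_2$.]
Then $q$ exists and $q<_{23}p$.
This gives $q\in O_2$ and $p\in O_3$, and hence $p'\in O_3$.
Validity gives $q<_{31}p$, so $(*)$ yields $q<_{21}p$.
If $p'\ne p$, then $p'<_{31}p$ and $p'<_{12}p$, so $(*)$ yields $p<_{23}p'$.
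Whether or not $p'=p$, we get $q<_{23}p'$.
\end{description}

Move $q$ to $Y_2$ and $p'$ to $Y_3$.
By~\eqref{eq:move} and the choice of $p$, $p'$, and $q$, the new partition is valid.
The size of $Y_3$ is unchanged, $Y_2$ has gained a vertex, and $Y_1$ has lost one.
This contradiction shows $|Y_1|\le m_1$, and therefore $|Y_i|=m_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:outer}]
We may assume that $n\ge3$ and that the given graph $G$ is a triangulated polygon.
Its $n-2$ triangles form a tree, in which two triangles are adjacent if they share an edge.
Let $T$ be a centroid of this tree.
Then $G$ is the union of three triangulated polygons, one on each edge of $T$.
They have $k_1\ge k_2\ge k_3$ vertices outside $T$, where $k_1+k_2+k_3=n-3$ and $k_1\le(n-2)/2$.

\begin{description}
\item[Case 1: $|L(a,u)|\le k_1$ for some $a\ne u$.]
The numbers $|L(a,x)|$, $x\ne a$, have sum $\binom{n-1}2$, so one of them is at least $(n-2)/2\ge k_1$.
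If $x'$ is the successor of $x$ in the rotation of $a$, then $L(a,x)\setminus\{x'\}\subseteq L(a,x')$.
So the numbers drop by at most $1$ in each step around $a$, and some $b$ has $|L(a,b)|=k_1$.

An edge of $T$ splits $G$ into two triangulated polygons with $k_1$ and $n-2-k_1$ further vertices.
Map this edge to $ab$, and use \Cref{lem:side} to embed the two polygons on $L(a,b)\cup\{a,b\}$ and $L(b,a)\cup\{a,b\}$.
At most one of two crossing edges contains $b$.
Hence \Cref{lem:separate}, applied at $a$ to $L(a,b)$ and $L(b,a)$ with $b$ added to one of them, shows that the two copies do not cross.

\item[Case 2: $|L(u,v)|>k_1$ for all $u\ne v$.]
By \Cref{lem:center}, there are an empty positive triple $(v_1,v_2,v_3)$ and a permutation $m_1,m_2,m_3$ of $k_1,k_2,k_3$ with $|W_i|\le m_i$.
We also have $m_i\le k_1<|O_i|$.
So \Cref{lem:three} gives a valid partition with $|Y_i|=m_i$.
Map $T$ to $v_1v_2v_3$ so that the polygon with $m_i$ further vertices sits on the edge opposite to $v_i$.
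By \Cref{lem:side}, we can embed this polygon on $Y_i\cup\{v_{i+1},v_{i+2}\}$.

For $\{i,j,h\}=\{1,2,3\}$, validity places $Y_i\cup\{v_j\}$ and $Y_j\cup\{v_i\}$ in disjoint narrow intervals of the rotation of $v_h$.
By \Cref{lem:separate}, no two of the three copies cross.
Together they form a plane copy of $G$.\qedhere
\end{description}
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\Cref{thm:few,thm:outer} do not extend to all simple drawings.
In the twisted drawing on $1,\dots,n$, two edges cross exactly if they have the form $ad$ and $bc$ with $a<b<c<d$.
Here the edge from $1$ to $n$ crosses every Hamiltonian cycle at least $n-4$ times.
Moreover, for $n\ge8$ no plane subdrawing contains both a spanning star and a Hamiltonian cycle~\cite{BFROS}, so the fan on $n$ vertices has no plane copy.

Our proof of \Cref{thm:outer} uses heredity only in \Cref{lem:signs}(ii), but that property can fail in a convex drawing.
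We leave the following open.

\begin{conjecture}
Every convex drawing of $K_n$ contains a plane copy of every outerplanar graph on $n$ vertices.
\end{conjecture}

In contrast, \Cref{thm:degrees} holds for twisted drawings as well.
If the edge $ab$ has length $(a-b)^2$, then both ways of resolving a crossing decrease the total length, and this is all that the proof needs.
We know of no simple drawing for which its conclusion fails.

\begin{conjecture}
In every simple drawing of $K_n$, every assignment of positive degrees with sum $2n-2$ to the vertices is realized by a plane spanning tree.
\end{conjecture}

\end{document}
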